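\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\demo}{\noindent{\bf Proof}\quad}
\newcommand{\step}[1]{\par\medskip{\it #1}\par\smallskip}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\MM}{{\cal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large Universality of Orientably-Regular $p$-Maps}
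\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A $p$-map is a map whose number of vertices is a power of the prime $p$. The orientably-regular embeddings of simple graphs of order $p^k$ have been classified for $k\le 3$.

In this paper it is proved that, as $k$ grows, their enumeration contains the problem of counting the points of an arbitrary variety. For every system $X$ of integer polynomial equations and every sufficiently large $k$, the number of solutions of $X$ modulo a large prime $p$ is a linear combination, with rational functions as coefficients, of the total numbers of such maps with $p^k$ vertices and suitable valencies. In particular, for every large $k$ there is a valency for which the number of maps is not polynomial on residue classes of $p$, nor given by any finite list of polynomials.
\end{abstract}

\section{Introduction}

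A {\em map} is a cellular embedding of a finite connected graph in a closed surface. A map $\MM$ on an oriented surface is {\em orientably-regular} if its group $\Aut^+(\MM)$ of orientation-preserving automorphisms is transitive on arcs. Following Du, Tian and Li \cite{DTL}, we call $\MM$ a {\em $p$-map} if it has $p^k$ vertices, where $p$ is a prime and $k\ge1$.

\begin{defi}
We denote by $\nu(p^k,n)$ the number of orientably-regular maps with $p^k$ vertices and valency $n$, up to orientation-preserving isomorphism, and by $\nu^*(p^k,n)$ the number of those whose underlying graph is simple.
\end{defi}

The classical examples of $p$-maps are the orientably-regular embeddings of complete graphs \cite{JJ}. For simple graphs of order $p$, $p^2$ and $p^3$ all orientably-regular embeddings are known \cite{DKN,ZXDM}, and these classifications treat all large primes at once. As a basis for the general case, it was shown in \cite{DTL} that $\Aut^+(\MM)$ is always solvable, and that its Sylow $p$-subgroup is normal when $p$ is odd. This was extended to sets of primes in \cite{LT}, and vertex-primitive maps were studied in \cite{JM}. The question behind these results is whether the maps with $p^k$ vertices can be classified, or at least counted, uniformly in $p$ for each $k$. The aim of this paper is to show that they cannot be counted by polynomial formulae, and to determine how complicated their number is.

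\begin{defi}
A function $h$ on the primes is {\em finitely polynomial} if there is a finite set of polynomials such that, for every $p$, one of them takes the value $h(p)$ at $p$.
\end{defi}

This includes the functions which are polynomial on residue classes (PORC), as in Higman's conjecture on the number of groups of order $p^k$ \cite{Hig}. Du Sautoy \cite{dS} found an elliptic curve in the zeta functions of a particular nilpotent group. Du Sautoy and Vaughan-Lee \cite{dSVL} found a group of order $p^9$ whose number of descendants is not PORC, see also \cite{SV}. Recently du Sautoy and Lee \cite{dSL} obtained non-PORC ideal counts in free nilpotent Lie rings on two generators. A special family does not by itself decide the behaviour of a total count, since its contribution may cancel against others \cite{VL}. Our main theorem concerns the total counts of $p$-maps, and shows that every variety occurs in them.

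\begin{theorem}\label{main}
Let $X$ be a finite system of polynomial equations with integer coefficients. For every sufficiently large $k$ there exist distinct odd integers $e_1,\dots,e_s>1$, a bound $p_0$, and rational functions $R_J$ over $\mathbb Q$, for $J\subseteq\{1,\dots,s\}$, with the following property. If $p,q_1,\dots,q_s>p_0$ are primes and $p$ has order $e_j$ modulo $q_j$ for every $j$, then
$$|X(\FF_p)|=\sum_J R_J(p,q_1,\dots,q_s)\;\nu^*\Big(p^k,\ 2\prod_{j\in J}q_j\Big).$$
The same statement holds with $\nu$ in place of $\nu^*$.
\end{theorem}

\begin{theorem}\label{main1}
For every sufficiently large $k$ there is a valency $n$ such that the function $p\mapsto\nu^*(p^k,n)$ is not finitely polynomial. In particular it is not PORC. The same statement holds for $\nu$.
\end{theorem}

\begin{rem}\label{rem}
{\rm (1) One may fix primes $q_j\equiv1\pmod{e_j}$ larger than $p_0$. Then the valencies are fixed, and the formula holds for all large primes of an arithmetic progression. On the other hand, suitable $q_j$ exist for every large prime $p$, because the greatest prime factor of the $e_j$-th cyclotomic polynomial evaluated at $p$ tends to infinity with $p$ \cite{Sie}.

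(2) The values of $k$ and $n$ given by the proof are very large. We do not decide what happens for a prescribed small valency, or when only reflexible or nonorientable maps are counted.}
\end{rem}

Theorem~\ref{main} is a universality theorem in the sense of Mn\"ev \cite{Mn} and Vakil \cite{Vak}. Its form is modelled on the theorem of Belkale and Brosnan on graph hypersurfaces \cite{BB}, and the reduction to elementary equations in Lemma~\ref{std} is the usual first step of such theorems. The main work is to prevent cancellation. We choose the primes dividing the valency so that the chief factors of $\Aut^+(\MM)$ have very different sizes. A sieve then prescribes the generators and part of the centre of the Sylow $p$-subgroup, and the smallest groups passing this sieve are exactly those built from $X$.

Section 2 collects known results, and Section 3 translates $p$-maps into Lie rings. Section 4 encodes $X$ in certain multilinear Lie algebras. Section 5 characterizes the corresponding maps, Section 6 constructs the sieve, and the two theorems are proved in Section 7. The following notation is used throughout.

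\medskip
$[y_1,\dots,y_m]$: the left-normed bracket $[\dots[[y_1,y_2],y_3],\dots,y_m]$; its {\em prefixes} are the brackets $[y_1,\dots,y_i]$;

$\len M$: the number $\log_p|M|$, called the {\em length} of $M$;

$\Phi(L)$: the ideal $pL+[L,L]$ of a Lie ring $L$;

$Z_0(L)$: the set of $y\in\Phi(L)$ with $py=0$ and $[y,L]=0$;

$S+d$ and $S-c$: the sets $S\cup\{d\}$ and $S\setminus\{c\}$;

$f_S$ and $q_S$: the products $\prod_{i\in S}f_i$ and $\prod_{i\in S}q_i$;

$\mathbb Z_p$: the ring of $p$-adic integers.

\section{Preliminary Results}

\subsection{Orientably-Regular Maps}

An orientably-regular map is given by a finite group $G=\la r,\ell\ra$, where $\ell$ is an involution, and is denoted by $\MM(G;r,\ell)$. It has $|G:\la r\ra|$ vertices and valency $|r|$, and $\Aut^+(\MM)\cong G$. Two such maps are isomorphic if and only if some group isomorphism takes the first pair of generators to the second \cite{JS}. If there is more than one vertex, the underlying graph is simple exactly when $\la r\ra\cap\la r\ra^\ell=1$.

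\subsection{Some Known Results}

\begin{prop}[{\cite[Theorem 1.4]{DTL}}]\label{normal}
If $\MM$ is an orientably-regular $p$-map and $p\ge5$, then $\Aut^+(\MM)$ has a normal Sylow $p$-subgroup.
\end{prop}

\begin{prop}[{Lazard; see \cite[Chapter 10]{Kh}}]\label{lazard}
For $k<p$, the group structures on a set of size $p^k$ correspond bijectively to the nilpotent Lie ring structures on it. Isomorphisms correspond to isomorphisms, subgroups to subrings, and inverses to negatives.
\end{prop}

For a finite set $S$ of letters, a {\em monomial on $S$} is a Lie monomial in which each letter of $S$ occurs once. Let $\Lie(S)$ be the span of these monomials in the free Lie algebra.

\begin{prop}[{\cite[Section 5.6.2]{Re}}]\label{basis}
For each $c\in S$, the monomials $[c,w]$, where $w$ runs over the orderings of $S-c$, form a basis of $\Lie(S)$. Consequently every Lie monomial is an integer combination of left-normed monomials with the same entries, all beginning with any prescribed entry.
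\end{prop}

\begin{prop}\label{roots}
Let $p$ have order $e$ modulo a prime $q>h^e$, and let $\zeta$ be a primitive complex $e$-th root of unity. A sum of at most $h$ terms $\pm p^s$ is divisible by $q$ if and only if the corresponding sum of the terms $\pm\zeta^s$ is zero.
\end{prop}
\demo There is a homomorphism $\mathbb Z[\zeta]\to\FF_q$ with $\zeta\mapsto p$. An element of its kernel has norm divisible by $q$, while the norm of our sum is at most $h^e$ in absolute value.\qed

\section{Lie Rings of $p$-Maps}

From now on $p\ge5$ and $n=2m$, where $m$ is odd, squarefree and prime to $p$. We consider finite nilpotent Lie rings of $p$-power order with an automorphism $\rho$ satisfying $\rho^n=1$. Subrings, ideals, homomorphisms and generation are always understood to respect $\rho$.

A {\em weight} is an orbit $\alpha$ of $\gamma\mapsto\gamma^p$ on the $n$-th roots of unity in $\overline\FF_p$. It is {\em odd} if $\gamma^m=-1$ for $\gamma\in\alpha$, and {\em even} otherwise. Each root is, up to sign, the product of its $q$-components for the primes $q\mid m$. We say that $\alpha$ {\em involves} $q$ if the $q$-components of its elements are nontrivial. The ring $\mathbb Z_p[\rho]/(\rho^n-1)$ is a product of unramified extensions $\Lambda_\alpha$ of $\mathbb Z_p$, one for each weight. So each module is a direct sum $M=\bigoplus M_\alpha$, and the simple modules are $V_\alpha=\Lambda_\alpha/p\Lambda_\alpha$, of length $|\alpha|$.

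\begin{defi}
A {\em marked ring} for $n$ is a Lie ring $L$ as above, with a set $\Gamma(L)$ of odd weights and elements $x_\alpha\in L_\alpha\setminus\Phi(L)$, for $\alpha\in\Gamma(L)$, which generate $L$.
\end{defi}

Thus $L/\Phi(L)\cong\bigoplus_{\alpha\in\Gamma(L)}V_\alpha$. For a finite module $M$, let $\mu_L(M)$ be the product of the $|M_\alpha|$ over the odd weights $\alpha\notin\Gamma(L)$, and write $\mu(L)=\mu_L(L)$. Summing over the isomorphism classes of marked rings, put
$$F_n(t)=\sum_L\mu(L)\,t^{\len L}=\sum_{k\ge0}\nu_k(n)\,t^k .$$

\begin{lem}\label{dict}
If $1\le k<p$, then $\nu_k(2m)=\nu(p^k,2m)=\sum_{m'\mid m}\nu^*(p^k,2m')$.
\end{lem}
\demo Let $\MM(G;r,\ell)$ have $p^k$ vertices and valency $2m$. By Proposition~\ref{normal}, $G=P\rtimes\la r\ra$ with $|P|=p^k$. The involution $\ell$ has the form $xr^m$, where $x\in P$ is inverted by $r^m$. Moreover $G=\la r,\ell\ra$ if and only if the conjugates of $x$ under $\la r\ra$ generate $P$. By Proposition~\ref{lazard}, the maps correspond bijectively to the isomorphism classes of triples $(L,\rho,x)$ in which $\len L=k$, $\rho^mx=-x$, and $x$ generates $L$.

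Write $x=\sum x_\alpha$, the sum being over the odd weights. The components outside $\Phi(L)$ make $L$ a marked ring. For an odd $\alpha\notin\Gamma(L)$ we have $L_\alpha\le\Phi(L)$, and $x_\alpha\in L_\alpha$ is arbitrary. A marked ring has no nontrivial automorphism, so it arises from exactly $\mu(L)$ maps.

The order of $\rho$ is $2m'$ for some $m'\mid m$, and then $\rho^m=\rho^{m'}$. Also $\la r\ra\cap\la r\ra^\ell=C_{\la r\ra}(x)=C_{\la r\ra}(P)$. Hence the triples with a given $m'$ describe the maps of valency $2m'$ with simple underlying graph.\qed

\begin{lem}\label{split}
Let $q\nmid n$ be a prime modulo which $p$ has odd order $e$. For a marked ring $L$ for $nq$, let $U$ be the sum of the $L_\alpha$ with $\alpha$ involving $q$. Then $e$ divides $\len U$. If $\len U=e$, then $U$ is an abelian direct factor of $L$. The rings with $\len U\le e$ contribute
$$(1+at^e)F_n(t),\qquad\text{where}\quad a=\frac{q-1}{e}\gcd(m,p^e-1),$$
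to $F_{nq}(t)$.
\end{lem}
\demo The size of a weight involving $q$ is a multiple of $e$. Suppose that $\len U=e$, so that $U$ is simple. As $e$ is odd, a sum of two powers of $p$ is nonzero modulo $q$, and hence $[U,U]\le U$. Thus $U$ is a minimal ideal, and it is central by nilpotency. The other components form a subring, so $U$ is a direct factor and its weight belongs to $\Gamma(L)$. There are $a$ odd weights of size $e$ involving $q$, and removing $U$ does not change $\mu(L)$.\qed

\begin{exam}
{\rm A marked ring for $n=2$ is cyclic, so $F_2(t)=1/(1-t)$. For $q$ and $e$ as in Lemma~\ref{split} and $k<p$, it follows that $\nu^*(p^k,2q)$ is $0$ if $1\le k<e$, and $(q-1)/e$ if $e\le k<2e$.}
\end{exam}

\section{Thin Lie Algebras}

Let $I=\{1,2,\dots,|I|\}$ be a set of {\em letters}. A {\em new} letter is always the next unused integer. A {\em shape} is a family $\cF$ of nonempty subsets of $I$ containing all singletons.

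\begin{defi}
A {\em thin algebra} of shape $\cF$ is a Lie algebra $A=\bigoplus_{S\in\cF}A_S$ over $\overline\FF_p$, generated by the letters, such that $A_S$ is one-dimensional and spanned by the monomials on $S$, while all other monomials in the letters vanish. Isomorphisms are required to fix the letters.
\end{defi}

Equivalently, $A$ is given by the kernels $H_S$ of the maps $\Lie(S)\to A$. These are hyperplanes for $S\in\cF$ and the whole of $\Lie(S)$ otherwise, subject only to
\begin{equation}\label{ideal}
[H_{S-a},a]\subseteq H_S\qquad(a\in S\in\cF,\ |S|\ge2).
\end{equation}
In particular, thin algebras on the maximal members of $\cF$ can be glued whenever they agree on the overlaps.

Fix once and for all primes $5=f_1<f_2<\cdots$ such that
\begin{equation}\label{growth}
f_i>P_i+1,\qquad\text{where}\quad P_i=\prod_{j<i}(1+f_j).
\end{equation}
Call $A$ {\em rational} if each $H_S$ is defined over the field of order $p^{f_S}$. Let $N_p(\cF)$ be the number of rational thin algebras of shape $\cF$.

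Let $\cN$ be a class of thin algebras of one shape, in which $p$ may vary. A member $S$ is {\em steady} on $\cN$ if the same monomials on $S$ vanish in all algebras of $\cN$.

Suppose that $c,d\in T\in\cF$, and that no proper subset of $T$ containing both $c$ and $d$ is a member. By Proposition~\ref{basis}, the map $y\mapsto[y,d]$ is then a bijection from $A_{T-d}$ to $A_T$. Let $u,m_1,\dots,m_j$ be monomials on sets which partition $T-d$, with $c$ occurring in $u$. The Jacobi identity gives
\begin{equation}\label{flip}
[u,m_1,\dots,m_j,d]=(-1)^j\,[u,[d,m_j,\dots,m_1]].
\end{equation}

Now let $A$ have shape $\cF$, and let $c\in S\in\cF$ with $|S|\ge2$. Call $B\subseteq S-c$ {\em terminal} if it consists of the last $|B|$ letters of some ordering $w$ of $S-c$ with $[c,w]\ne0$. In particular $\emptyset$ and $S-c$ are terminal. To {\em reflect $S$ at $c$} is to take a new letter $d$ and form the shape
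$$\cF'=\cF\cup\{S+d\}\cup\{B+d: B\text{ terminal}\}.$$

\begin{lem}\label{reflect}
The algebra $A$ has exactly one extension to a thin algebra of shape $\cF'$. The new hyperplanes are defined over every field over which $H_S$ is defined. The set of vanishing monomials on each new member depends only on the set of vanishing monomials on $S$.
\end{lem}
\demo Setting the letters outside $S$ equal to zero gives a quotient $\mathfrak h\ltimes M$ of $A$. Here $\mathfrak h$ is generated by $S-c$, and $M$ is the abelian ideal generated by $c$. This quotient acts on $\overline\FF_p\oplus M$ by
$$(h+y)(\lambda,y')=(0,\lambda y+[h,y']).$$
Let $d$ be a linear form on this module which is nonzero on $A_S$ and zero on the other summands, and let $M'$ be the submodule of the dual module generated by $d$. The nonzero homogeneous components of $M'$ are the duals of $A_{S\setminus B}$, for $B$ terminal, and the dual of $\overline\FF_p$. So $A\ltimes M'$ is thin of shape $\cF'$.

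Consider any extension, and put $T=S+d$. If $B$ is terminal, then by (\ref{flip}) the bracket $A_{S\setminus B}\times A_{B+d}\to A_T$ is a nonzero pairing of one-dimensional spaces. Every monomial on $B+d$ has the form $\pm[d,m_j,\dots,m_1]$. A combination of such monomials therefore vanishes if and only if, for every monomial $u$ on $S\setminus B$, the corresponding combination of the $(-1)^j[u,m_1,\dots,m_j]$ lies in $H_S$. Finally, a monomial on $T$ is $\pm[u,v]$ with $d$ occurring in $v$. It is zero if $c$ occurs in $v$, and is given by (\ref{flip}) otherwise. This proves uniqueness and the remaining assertions.\qed

A {\em standard system} $Y$ consists of finitely many unknowns $z_i$, required to differ from $0$ and $1$, and of equations of the forms
$$z_i+z_j=1,\qquad z_iz_j=1,\qquad z_iz_jz_l=1 .$$
Indices may coincide, and each unknown is to occur in some equation.

\begin{lem}\label{std}
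For every $X$ there are finitely many standard systems $Y_i$ such that $|X(\FF_p)|=\sum_i|Y_i(\FF_p)|$ for all large $p$.
\end{lem}
\demo Decompositions and isomorphisms over $\mathbb Q$ remain valid modulo all large primes. So, by Noetherian induction, it suffices to show that a finitely generated domain $O$ over $\mathbb Q$ becomes the coordinate ring of a standard system after finitely many nonzero elements are inverted.

Choose nonzero generators of $O$. Write each defining relation as a sum of monomials with signs, and split it until no proper partial sum is zero. Its last step $u+v=0$ can be written as $(-1)u=v$. Collecting partial products and partial sums gives a finite set $\Sigma\subseteq O\setminus\{0\}$, containing $\pm1$, such that $O$ is presented by $\Sigma$ and relations $uv=w$ and $u+v=w$.

Invert the elements of $\Sigma$, and replace $u+v=w$ by $u/w+v/w=1$. Add these quotients and all inverses to $\Sigma$, together with the multiplicative relations defining them. Write each multiplicative relation as a product equal to $1$, and omit factors equal to $1$. Take the elements $z\ne1$ of $\Sigma$ as unknowns and invert each $1-z$. The constant $-1$ is then defined by $z^2=1$, and the system is standard.\qed

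\begin{lem}\label{encode}
For every standard system $Y$ there are a shape $\cF$ and sets $D_0,D_1$ of monomials on three-element members of $\cF$ with the following property. Let $\cN$ be the class of thin algebras of shape $\cF$ in which all monomials of $D_0$ and none of $D_1$ vanish. Then
\begin{enumerate}
\item[{\rm(1)}] every member of $\cF$ is steady on $\cN$;
\item[{\rm(2)}] $\cN$ contains exactly $|Y(\FF_p)|$ rational algebras in characteristic $p$, and all their hyperplanes are defined over $\FF_p$.
\end{enumerate}
\end{lem}
\demo For a three-element member put $z(c,a,b)=[c,a,b]/[c,b,a]$. This ratio determines the hyperplane, and
$$z(c,b,a)=1/z(c,a,b),\qquad z(b,a,c)=1-z(c,a,b).$$
Call the triple {\em generic} if none of its monomials vanishes, that is, if $z\ne0,1,\infty$.

A {\em block} is a set $T$ with two distinguished letters, its {\em poles}. It contributes to $\cF$ the set $T$ and all nonempty subsets of $T$ not containing both poles. In the construction below, the two poles of a block never lie together in another block. So the members inside a block are just those which it contributes.

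\step{Step 1: Copying a ratio.}

Take a block $\{c,a,b,d\}$ with poles $c,d$, and let $(c,a,b)$ be generic. All subsets of $\{a,b\}$ are terminal, so the triple extends uniquely to the block by Lemma~\ref{reflect}. By (\ref{flip}), $z(d,b,a)=z(c,a,b)$. Hence $z(a,b,d)=1-z(c,a,b)$.

Given disjoint ordered triples $\Delta,\Delta'$, form a sequence consisting of $\Delta$, then three or four new letters, then $\Delta'$. Make every four consecutive letters a block, with the outer two as poles. If $\Delta$ is generic, these blocks carry a thin algebra exactly when $z(\Delta')=z(\Delta)$ (three new letters) or $z(\Delta')=1-z(\Delta)$ (four new letters), and it is then unique. We speak of an {\em even} or an {\em odd strip}, respectively.

\step{Step 2: Multiplying ratios.}

Take a block $\{c,a_1,a_2,a_3,d\}$ with poles $c,d$, and put the three monomials $[a_s,a_{s'},d]$, $s<s'$, into $D_0$. Suppose that $(c,a_1,a_2)$, $(c,a_2,a_3)$, $(c,a_3,a_1)$ are generic, with ratios $z,z',z''$. Let $S=\{c,a_1,a_2,a_3\}$, and let $\psi$ be a linear form with kernel $H_S$. By (\ref{flip}), $\psi$ kills $[c,a_s,[a_{s'},a_{s''}]]$. So $\psi([c,a_s,a_{s'},a_{s''}])=\psi_s$ depends only on $s$. We have
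$$\psi_1=z\psi_2,\qquad\psi_2=z'\psi_3,\qquad\psi_3=z''\psi_1 .$$
Hence $zz'z''=1$, and the $\psi_s$ are distinct, nonzero and determined up to a common factor.

Conversely, suppose that $zz'z''=1$, and define $\psi$ by these formulae. Then (\ref{ideal}) holds for the three given triples. Since $\psi([c,[a_1,a_2,a_3]])=\psi_1-\psi_2\ne0$, it holds for exactly one hyperplane $H_{S-c}$, and this triple is generic. All subsets of $S-c$ are terminal. So Lemma~\ref{reflect} gives a unique extension to the block, and its proof shows that the monomials of $D_0$ vanish there.

The value of $\psi$ on $[c,m_1,\dots,m_j]$ is $0$ if one of $m_2,\dots,m_j$ is not a letter, and otherwise has the form $\psi_s$ or $\psi_s-\psi_{s'}$ with $s\ne s'$. Thus $S$ is steady, and by Lemma~\ref{reflect} so are the members containing $d$.

\step{Step 3: Assembling the system.}

For each unknown $z_i$ take a triple $\Delta_i$ of new letters, and put its monomials into $D_1$. Treat the equations as follows, using new letters each time.
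\begin{itemize}
\item For $z_i+z_j=1$, join $\Delta_i$ to a new triple by an even strip, and $\Delta_j$ to the same triple by an odd strip.
\item For $z_iz_j=1$, join $\Delta_i$ to a new triple $(c,a,b)$ and $\Delta_j$ to $(c,b,a)$, by even strips.
\item For $z_iz_jz_l=1$, take a new block as in Step 2, and join $\Delta_i,\Delta_j,\Delta_l$ to its three triples by even strips.
\end{itemize}
By Steps 1 and 2, assertion (1) holds, and $A\mapsto(z(\Delta_i))_i$ is a bijection from the algebras of $\cN$ in characteristic $p$ to $Y(\overline\FF_p)$. It commutes with the Frobenius map, so the algebra belonging to a point of $Y(\FF_p)$ is defined over $\FF_p$. Conversely, let $A$ be rational. Each $\Delta_i$ is joined by a strip to a disjoint triple. So $z(\Delta_i)$ lies in two fields of coprime degrees over $\FF_p$, and hence in $\FF_p$.\qed

\begin{defi}
Let $T$ be a maximal member of a shape $\cG$, with $|T|\ge3$, and let $c<d$ be its two largest letters. We call $T$ an {\em anchor} if the members with largest letter $d$ are $T$, $T-c$ and some subsets of $T-c$. The shape is {\em anchored} if every member with at least two letters equals $T$, $T-c$ or $T-d$ for some anchor $T$.
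\end{defi}

\begin{lem}\label{anchor}
For every standard system $Y$ there are finitely many anchored shapes $\cG_i$ and signs, independent of $p$, such that $|Y(\FF_p)|=\sum_i\pm N_p(\cG_i)$.
\end{lem}
\demo Let $S$, with $|S|\ge2$, be steady on a nonempty class. We {\em anchor} $S$ by reflecting it at its largest letter $c$, and then anchoring each new member $B+d$ with $\emptyset\ne B\ne S-c$. These members are steady by Lemma~\ref{reflect} and are smaller than $S$, so the process is well defined and terminates. Every algebra of the class extends uniquely. The set $S+d$ is an anchor. It remains one under all later reflections, since it is never itself reflected.

Take $\cF,D_0,D_1,\cN$ from Lemma~\ref{encode}. We may assume that $\cN$ is nonempty. Anchoring all members of $\cF$ other than the singletons gives an anchored shape $\cG$. By Lemmas~\ref{reflect} and \ref{encode}, $|Y(\FF_p)|$ is the number of rational algebras of shape $\cG$ in which all monomials of $D_0$ and none of $D_1$ vanish.

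For $D_0\subseteq D\subseteq D_0\cup D_1$, let $\cN_D$ be the class of all algebras of shape $\cG$ in which the monomials of $D$ vanish. By inclusion--exclusion it suffices to write the number of rational algebras in each nonempty $\cN_D$ as $N_p(\cG_D)$, with $\cG_D$ anchored.

For each $[c,a,b]\in D$, add a new letter $d$ and the members
$$\{d\},\quad\{a,d\},\quad\{a,b,d\},\quad\{a,b,c,d\}.$$
In any thin algebra of the enlarged shape $[d,b]=0$, so (\ref{flip}) gives $[c,a,b,d]=0$ and hence $[c,a,b]=0$. Conversely, in an algebra of $\cN_D$ the hyperplane $H_{\{a,b,c\}}$ is spanned by $[c,a,b]$, and the enlargement is the reflection of $\{a,b,c\}$ at $c$. So the algebra extends uniquely, and the new members are steady, with hyperplanes defined over $\FF_p$.

Anchor all these new members other than the singletons, and call the result $\cG_D$. Then $\cG_D$ is anchored, and restriction is a bijection from all thin algebras of shape $\cG_D$ to $\cN_D$. The added hyperplanes are defined over $\FF_p$, so rational algebras correspond to rational algebras.\qed

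\begin{exam}
{\rm The standard system $z_1+z_2=1$, $z_1z_1z_3=1$, $z_1z_4=1$, $z_2z_3z_4=1$ is equivalent to $z_1^3+z_1-1=0$. This cubic has Galois group $S_3$, so its number of roots modulo $p$ is not determined by congruence conditions on $p$.}
\end{exam}

\section{Rigidity of Anchored Shapes}

In this section and the next, $\cG$ is a fixed anchored shape on the letters $I$. For $i\in I$ let $q_i>f_i^{f_i}$ be a prime modulo which $p$ has order $f_i$. Put
$$n_0=2q_I,\qquad b=\sum_{S\in\cG}f_S .$$
The {\em support} $\supp\alpha$ of a weight is the set of $i\in I$ such that $\alpha$ involves $q_i$. A weight for $n_0$ with support $S$ has size $f_S$. Since $f_i$ is prime, Proposition~\ref{roots} shows that
\begin{equation}\label{nocancel}
\text{no nonempty sum of fewer than $f_i$ powers of $p$ is divisible by $q_i$.}
\end{equation}
A marked ring $L$ for $n_0$ is {\em plain} if $\Gamma(L)$ consists of one weight with support $\{i\}$ for each $i\in I$.

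\begin{lem}\label{rigid}
Let $L$ be a plain marked ring of length $b$, and suppose that every anchor of $\cG$ is the support of a composition factor of the module $L$. Then the supports of the composition factors are the members of $\cG$, each occurring once. Moreover $pL=0$, and every monomial in the elements $\rho^sx_\alpha$ which uses some $\alpha$ twice is zero.
\end{lem}
\demo Extend scalars to an unramified extension of $\mathbb Z_p$ containing the $n_0$-th roots of unity. The generator with support $\{i\}$ splits into $f_i$ eigenvectors of $\rho$, which we say have {\em letter} $i$. Monomials will mean monomials in these eigenvectors. They span the ring, and each nonzero one is an eigenvector and so has a support.

The prefixes of a nonzero left-normed monomial have strictly increasing depths in the lower central series. So they give distinct composition factors of $L$, having the same supports as the prefixes. The supports of consecutive prefixes differ in at most one letter.

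Let $\cG(i)$ be the set of members of $\cG$ with largest letter $i$. An {\em $i$-factor} is a composition factor whose support has largest letter $i$. We prove by downward induction on $i$ that
\begin{enumerate}
\item[(a)] the supports of the $i$-factors are the members of $\cG(i)$, each occurring once;
\item[(b)] no letter is repeated in a nonzero monomial whose largest letter is $i$.
\end{enumerate}
Assume both for all larger letters. By (b), a nonzero monomial whose support has largest letter $i$ then contains no letter larger than $i$.

\step{Fact 1: The $i$-factors have total length $\delta\le\sum_{S\in\cG(i)}f_S$.}

By (a) for the larger letters, $\delta$ is at most the sum of the $f_S$ over the members with $\max S\le i$. Those with $\max S<i$ contribute less than $P_i<f_i$. Both sides of the claimed inequality are multiples of $f_i$, so it follows.

\step{Fact 2: If a nonzero left-normed monomial begins with the letter $i$ and contains no larger letter, then $i$ lies in the support of all its prefixes.}

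By Fact 1 there are at most $P_i$ $i$-factors. By (\ref{growth}) and (\ref{nocancel}), every prefix with at most $P_i+1$ entries gives an $i$-factor. So the monomial has at most $P_i$ entries, and the claim follows.

\step{Fact 3: If $T$ is an anchor with largest letter $d>i$, then $T-d$ is the support of a composition factor.}

Let $c=\max(T-d)$. By (b) and Proposition~\ref{basis}, there is a nonzero left-normed monomial which uses each letter of $T$ once and begins with $c$. By (a), a prefix containing $d$ has as its support a member of $\cG(d)$ containing $c$, and this must be $T$. So $d$ comes last, and the preceding prefix has support $T-d$.

\medskip
The singleton $\{i\}$ and all anchors occur as supports. Since $\cG$ is anchored, Fact 3 shows that all members of $\cG(i)$ occur, except possibly $T-c$, where $T$ is an anchor with largest letters $c<i$. There is at most one such anchor.

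If there is one, take a nonzero left-normed monomial with support $T$ which begins with $i$. Let $T'$ be the support of the prefix just before the first one whose support contains $T$. By Fact 2, $T'\cap T=T-a$ for some $a\in T-i$. Then $T'$ is not a member of $\cG(i)$ other than $T-c$, and
$$f_{T'}\ge f_T/f_a\ge f_T/f_c ,$$
with equality throughout only if $T'=T-c$. In either case, Fact 1 now gives (a).

Suppose that (b) fails. Choose a left-normed counterexample beginning with $i$, and consider its first repetition of a letter. By (\ref{nocancel}) this step does not change the support. So two $i$-factors have the same support, contrary to (a). The induction is complete.

The factors found have total length $b$, so there are no others. Each nonzero $L_\alpha$ is therefore simple, and $pL=0$.\qed

Define
$$\Theta(\cG)=\sum_L\mu(L)\prod_{T}\ \sum_{\supp\alpha=T}\big(|Z_0(L)_\alpha|-1\big),$$
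where $L$ runs over the plain marked rings of length $b$, and $T$ over the anchors of $\cG$.

\begin{lem}\label{theta}
Let $b'$ be the sum of the $f_S$ over the members of $\cG$ of odd size at least $3$. Then
$$\Theta(\cG)=N_p(\cG)\cdot p^{b'}\prod_{i\in I}\frac{q_i-1}{f_i}\prod_T(p^{f_T}-1).$$
\end{lem}
\demo There are $\prod(q_i-1)/f_i$ choices for $\Gamma(L)$. Fix one, and identify its simple modules with the subfields $K_i=\FF_{p^{f_i}}$ of $\overline\FF_p$, with generators $1$. By Lemma~\ref{rigid}, a ring contributing to $\Theta(\cG)$ is a quotient of the multilinear part
$$\bigoplus_{S}\Lie(S)\otimes_{\FF_p}K_S,\qquad K_S=\bigotimes_{i\in S}K_i=\FF_{p^{f_S}},$$
of the free Lie algebra over $\FF_p$ on $\bigoplus K_i$. On the summand $S$, the automorphism $\rho$ is multiplication by a root of unity with support $S$, which generates the field $K_S$. So the submodules of this summand are its $K_S$-subspaces.

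The kernel of the quotient map thus consists of a $K_S$-hyperplane for each $S\in\cG$ and of the whole summand otherwise. It is an ideal exactly when (\ref{ideal}) holds. Hence these quotients correspond bijectively to the rational thin algebras of shape $\cG$. Each has length $b$ and $\mu(L)=p^{b'}$. The anchors are maximal members, so their components lie in $Z_0(L)$, and each gives the factor $p^{f_T}-1$.\qed

\section{A Sieve for $p$-Maps}

Call a quantity {\em expressible} if it has the following form. There are finitely many distinct odd integers $e>1$ such that, for all sufficiently large primes $p$ and $q_{(e)}$ with $p$ of order $e$ modulo $q_{(e)}$, the quantity is a fixed finite linear combination of numbers $\nu_h(2m)$. Here each $m$ is a product of some of the $q_{(e)}$, and the coefficients are fixed rational functions of $p$ and the $q_{(e)}$. All denominators below are products of integers and of factors $p$, $p^j-1$, $q_{(e)}$ and $q_{(e)}-1$, so they never vanish. In this section we show that $\Theta(\cG)$ is expressible.

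Let $L$ be a marked ring for $n_0$ of length at most $b$. For $S\subseteq I$, let $g_S(L)$ be the sum of $|\alpha|$ over the $\alpha\in\Gamma(L)$ with support in $S$. For a finite semisimple module $C$ whose weights are weights for $n_0$, put
$$\Psi_L(C)=\sum_{C'\le C}|\Hom(C',Z_0(L))|\;\mu_L(C/C')\;t^{\len(C/C')}.$$
Suppose that $C=C_1\oplus\dots\oplus C_h$, where $C_j$ is a sum of copies of $V_{\alpha_j}$ and has order $y_j$. Write $Q_\alpha=|V_\alpha|$, $|Z_0(L)_\alpha|=Q_\alpha^{z_\alpha}$ and $y_\alpha=\prod_{\alpha_j=\alpha}y_j$. Counting subspaces gives
\begin{equation}\label{psi}
\Psi_L(C)=\prod_\alpha\sum_{i\ge0}\Big(\prod_{s=0}^{i-1}\frac{y_\alpha-Q_\alpha^s}{Q_\alpha^i-Q_\alpha^s}\Big)\big(y_\alpha Q_\alpha^{-i}\big)^{z_\alpha}\big(\mu_L(V_\alpha)\,t^{|\alpha|}\big)^i .
\end{equation}
Modulo $t^{b+1}$ this is a polynomial of degree at most $2b$ in each $y_j$. Denote it, for arbitrary values $y_j$, by $\Psi_L(\la\alpha_1,y_1\ra,\dots,\la\alpha_h,y_h\ra)$. An argument $\la\alpha,1\ra$ has no effect, and is written $\la0\ra$.

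A {\em test} is a formal linear combination of symbols $\la\alpha,y\ra$, whose coefficients may depend on $L$. Extend $\Psi_L$ multilinearly to tests, and put
$$\{\tau_1,\dots,\tau_h\}=\sum_L\mu(L)\,t^{\len L}\,\Psi_L(\tau_1,\dots,\tau_h)\pmod{t^{b+1}} .$$
We shall use the tests
$$\sigma_S^{\pm}(y)=\sum_\alpha|\alpha|\,\big(\la\alpha,y\ra-\la0\ra\big),$$
where $\alpha$ runs over the even ($+$) or odd ($-$) weights for $n_0$ with support in $S$.

A {\em probe} consists of a set $S\subseteq I$, a number $\kappa\in\{1,3\}$, a prime $E>b$, and a prime $q>4^e$ modulo which $p$ has order $e=\kappa f_SE$. With $a=(q-1)q_S/e$, its test is
\begin{equation}\label{test}
\tau=\Big(\binom a2+\frac{a(e+1)}2+a\,g_S(L)\Big)\la0\ra+\frac a2\,\sigma_S^+(p^e)+\frac a{q_S}\,\sigma_S^-(p^{2e/3}),
\end{equation}
where the last term is present only when $\kappa=3$.

\begin{lem}\label{probe}
Take $h$ probes, with data $E_j,e_j,q'_j,a_j$ and tests $\tau_j$, and put $k=b+2\sum e_j$. Suppose that the $E_j$ are distinct and that $E_jE_{j'}>k$ for $j\ne j'$. Then
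$$\sum_{J\subseteq\{1,\dots,h\}}F_{n_0q'_J}(t)\prod_{j\notin J}(-1-a_jt^{e_j})\equiv t^{k-b}\,\{\tau_1,\dots,\tau_h\}\pmod{t^{k+1}} .$$
\end{lem}
\demo Let $\tL$ be a marked ring for $n_0q'_1\cdots q'_h$ of length at most $k$. For a module $M$, let $M_0$ be the sum of its components involving none of the $q'_j$.

\step{Step 1: The meaning of the left-hand side.}

A weight involving two of the $q'_j$ has size greater than $k$. Hence
$$\tL=\tL_0\oplus U_1\oplus\dots\oplus U_h,$$
where $U_j$ is the sum of the components involving $q'_j$. Moreover $[\tL_0,U_j]\le U_j$, $[U_j,U_j]\le\tL_0+U_j$, and $[U_j,U_{j'}]=0$ for $j\ne j'$. By Lemma~\ref{split} and inclusion--exclusion, the left-hand side is the contribution of the rings with $\len U_j\ge2e_j$ for all $j$. Since $e_j>b$, these rings have $\len U_j=2e_j$ and $\len\tL_0\le b$.

Fix such a ring. Let $L$ be the subring generated by those marked generators which lie in $\tL_0$. It is a marked ring for $n_0$.

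\step{Step 2: The possibilities for one $U=U_j$.}

Write $S,\kappa,e,q,a$ for the data of the probe. The size of a weight involving $q$ is an odd multiple of $e$. So $U$ has two composition factors of length $e$, and their supports lie in $S$. There are $a$ odd weights of this kind.

Since $e$ is odd, Proposition~\ref{roots} gives the following facts modulo $q$. A sum of two powers of $p$ is neither zero nor a power of $p$, and it determines its two terms. A sum of four powers is nonzero. A sum of three powers is zero only if $\kappa=3$ and the terms are $p^s,p^{s+e/3},p^{s+2e/3}$ for some $s$.

Since $U$ contains a marked generator, there are two cases. In each we describe $U$, together with a semisimple module $C_j$ which maps onto $[U,U]_0$.

\step{Case 1: $U\cap\Phi(\tL)=0$.}

Then $U=V_\beta\oplus V_{\beta'}$ for one of $\binom a2$ pairs of odd weights. We have $[\tL_0,U]=0$ and $[U,U]\le\tL_0$, so $[U,U]$ is central in $\tL$. It is an image of $C_j=(V_\beta\otimes V_{\beta'})_0$.

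This module is zero unless $\beta\ni\lambda\omega$ and $\beta'\ni\lambda^{-1}\omega'$, where $\lambda$ has order $q$ and $\omega,\omega'$ are odd $n_0$-th roots of unity with support in $S$. In that case $C_j$ has order $p^e$, and is a sum of copies of $V_\alpha$, where $\omega\omega'\in\alpha$. For each even $\alpha$ with support in $S$ there are $(q-1)q_S|\alpha|$ triples $(\lambda,\omega,\omega')$. Each unordered pair $\{\beta,\beta'\}$ comes from $2e$ triples, so there are $a|\alpha|/2$ such pairs.

\step{Case 2: $W=U\cap\Phi(\tL)$ is simple.}

Then $U/W=V_\beta$ for one of $a$ odd weights. By nilpotency, $[W,\tL]$ has zero component in $U$. So $L$ maps $U$ into $W$ and kills $W$, and $\Phi(L)$ kills $U$. Multiplication by $p$ and the bracket therefore induce a homomorphism
\begin{equation}\label{second}
V_\beta\ \oplus\ \big(V_\beta\otimes L/\Phi(L)\big)\ \oplus\ \textstyle\bigwedge^2V_\beta\ \longrightarrow\ W .
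\end{equation}
It is nonzero, since otherwise $x_\beta$ would generate a simple central ideal, and this would be all of $U$.

By the facts above, the eigenvalues of $\rho$ on the left of (\ref{second}) are distinct. Hence the map is the projection onto one simple summand of length $e$. The three terms have $1$, $g_S(L)$ and $(e-1)/2$ such summands, respectively. For the first term, $U=\Lambda_\beta/p^2\Lambda_\beta$. For the others, $U=V_\beta\oplus W$, and the projection gives the action of $L$ on $U$, or the bracket on $V_\beta$.

Moreover $[U,U]_0=0$, and we put $C_j=0$, with one exception. The exception is that $\kappa=3$ and $W$ is the summand of $\bigwedge^2V_\beta$ containing the eigenvalue $(\lambda\omega)^{1+p^{e/3}}$, where $\lambda\omega\in\beta$ as above. Then $V_\beta$ and $W$ have different $q$-components, so $[\tL_0,U]=0$ and $[U,U]_0$ is central in $\tL$. It is an image of the quotient $C_j$ of $(V_\beta\otimes W)_0$ by the Jacobi relations.

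The module $(V_\beta\otimes W)_0$ has length $e$, and there is one independent Jacobi relation for each of the $e/3$ vanishing sums of three powers. So $C_j$ has order $p^{2e/3}$, and it is a sum of copies of $V_\alpha$, where $\omega^3\in\alpha$. Cubing permutes the odd roots with support in $S$. Hence each odd $\alpha$ with support in $S$ arises from $(q-1)|\alpha|/e=a|\alpha|/q_S$ weights $\beta$.

\medskip
Attach to each possibility in Cases 1 and 2 the symbol $\la\alpha,|C_j|\ra$ of its module $C_j$. The sum of all these symbols is the test (\ref{test}).

\step{Step 3: Reconstruction of $\tL$.}

Fix $L$ and one possibility for each $j$, and put $C=\bigoplus C_j$. The descriptions in Step 2 define a marked ring
$$\widehat L=L\ltimes\prod_j(U_j\oplus C_j),$$
in which $C$ is central. The rings $\tL$ with these data are the quotients $\widehat L/N$, where $N$ is an ideal with $N\le\Phi(L)\oplus C$ and $N\cap L=0$. Different ideals give different marked rings.

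For such an ideal, $pN$ and $[N,L]$ lie in $N\cap L=0$, so $N\le Z_0(L)\oplus C$. Conversely $Z_0(L)\oplus C$ is central in $\widehat L$. Hence the ideals $N$ are exactly the graphs of the homomorphisms from submodules $C'\le C$ to $Z_0(L)$.

For the quotient we have $\len\tL=k-b+\len L+\len(C/C')$. Every odd weight of $U_j$ lies in $\Gamma(\tL)$, so $\mu(\tL)=\mu(L)\mu_L(C/C')$. Summing over $N$ gives $t^{k-b}\mu(L)t^{\len L}\Psi_L(C)$. Summing over all possibilities and all $L$ proves the lemma.\qed

\begin{lem}\label{express}
The number $\Theta(\cG)$ is expressible.
\end{lem}
\demo Fix a bound $h$ for the number of arguments of $\{\cdots\}$; the number needed below depends only on $\cG$. For each of the $h$ positions and each pair $(S,\kappa)$ choose $6b+1$ primes $E$, all distinct and lying in one interval $[E_0,2E_0]$. For large $E_0$ this is possible, and every selection of at most one of the resulting probes for each position satisfies the hypotheses of Lemma~\ref{probe}.

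Thus the coefficients of $\{\tau_1,\dots,\tau_h\}$ are expressible whenever each $\tau_j$ is $\la0\ra$ or the test of a probe chosen for position $j$. By multilinearity, we may take linear combinations in each position separately.

\step{Step 1: The available tests.}

Subtract from (\ref{test}) the multiple of $\la0\ra$ which is independent of $L$ in its first term, and divide by $a$. With $y=p^{f_SE}$, this leaves
$$g_S\la0\ra+\tfrac12\sigma_S^+(y)\quad(\kappa=1),\qquad g_S\la0\ra+\tfrac12\sigma_S^+(y^3)+q_S^{-1}\sigma_S^-(y^2)\quad(\kappa=3).$$
Inside $\{\cdots\}$ these are polynomials in $y$ of degree at most $6b$, and each is available at $6b+1$ different powers of $p$. By interpolation all their coefficients are available.

Putting $y=1$ gives $g_S\la0\ra$. By subtraction we then obtain the coefficients of $\sigma_S^+$ and of $\sigma_S^-$, and hence their values at any fixed power of $p$. For an anchor $T$, evaluate $\sigma_S^++\sigma_S^-$ at $p^{f_T}$ and apply M\"obius inversion over $S\subseteq T$. There are $2\prod_{i\in T}(q_i-1)/f_T$ weights with support $T$, half of them odd. So, after dividing by $f_T$ and adding a multiple of $\la0\ra$, we obtain
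$$\xi_T=\sum_{\supp\alpha=T}\la\alpha,p^{f_T}\ra .$$

\step{Step 2: Combining the tests.}

The ring $L$ is plain if and only if $g_S(L)=\sum_{i\in S}f_i$ for all $S\subseteq I$. Since $0\le g_S(L)\le b$, the indicator function of this condition is a polynomial in the $g_S$ with rational coefficients. So by using the tests $g_S\la0\ra$ in enough positions we can restrict the sum to plain rings.

For a plain ring and $\supp\alpha=T$ we have $\alpha\notin\Gamma(L)$. Hence
$$\Psi_L(V_\alpha)=|Z_0(L)_\alpha|+\varepsilon_\alpha t^{f_T},$$
where $\varepsilon_\alpha$ is $p^{f_T}$ for odd $\alpha$ and $1$ for even $\alpha$. Therefore
$$\Psi_L(\xi_T)=\sum_{\supp\alpha=T}\big(|Z_0(L)_\alpha|-1\big)+\eta_T,$$
where $\eta_T$ is a polynomial in $t$, $p$ and the $q_i$ which does not depend on $L$. By (\ref{psi}), $\Psi_L$ is multiplicative on tests with different supports. Now use one further position for each anchor, containing $\xi_T-\eta_T\la0\ra$. The coefficient of $t^b$ in the result is $\Theta(\cG)$.\qed

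\section{Universality of $p$-Maps}

\noindent{\bf Proof of Theorem~\ref{main}}\quad
By Lemmas~\ref{std} and \ref{anchor}, for large $p$ the number $|X(\FF_p)|$ is a fixed signed sum of numbers $N_p(\cG)$ with $\cG$ anchored. By Lemmas~\ref{theta} and \ref{express} it is expressible, that is, a combination of finitely many numbers $\nu_h(n)$.

It remains to make all the exponents $h$ equal. Let $e>\max(h,1)$ be odd and different from the orders of $p$ modulo the primes dividing $n$, and let $q$ be a prime modulo which $p$ has order $e$. Since $h+e<2e$, Lemma~\ref{split} gives
\begin{equation}\label{shift}
a\,\nu_h(n)=\nu_{h+e}(nq)-\nu_{h+e}(n).
\end{equation}
Here $a$ is $(q-1)/e$ times the product of those odd primes dividing $n$ whose prescribed order divides $e$.

Fix the parity of $k$. Applying (\ref{shift}) to some of the terms, with one fixed large $e$, we may assume that $k-h$ is odd in every term. If $k$ is large, we may then apply (\ref{shift}) to each term with $e=k-h$. Now all terms have the form $\nu_k(n)$. Let $e_1,\dots,e_s$ be all the orders that have been prescribed, and take $p_0$ larger than $k$ and all the bounds used above. Lemma~\ref{dict} gives the assertion for $\nu$ and for $\nu^*$.\qed

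\noindent{\bf Proof of Theorem~\ref{main1}}\quad
Apply Theorem~\ref{main} to the affine curve $X:\ y^2=x^3-x$. Fix primes $q_j>p_0$ with $q_j\equiv1\pmod{e_j}$, all distinct, and residues $u_j$ of order $e_j$ modulo $q_j$. Let $\cal P$ be the set of primes $p>p_0$ with $p\equiv1\pmod 4$ and $p\equiv u_j\pmod{q_j}$ for all $j$. By Dirichlet's theorem, $\sum_{p\in\cal P}1/p$ diverges.

Suppose that each of the functions $\nu^*(p^k,2\prod_{j\in J}q_j)$ is finitely polynomial. Then on $\cal P$ the difference $p-|X(\FF_p)|$ is given by finitely many rational functions of $p$. By \cite[Section 18.4]{IR}, this difference equals $2u$, where $p=u^2+v^2$ for some integers $u,v$. A rational function which is $O(\sqrt p)$ at infinitely many primes is bounded at infinity. So $u$ is bounded on $\cal P$, and then $\sum_{p\in\cal P}1/p$ converges, a contradiction. The proof for $\nu$ is the same.\qed

\end{document}
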